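# Skew-symmetric soft reflection is a Langevin diffusion: a short proof of the O'Connell–Ortmann theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Connell and Ortmann proved that generalised reflected Brownian motion has a product-form invariant density under a skew-symmetry condition, whatever the potential. We observe that this condition makes the drift a constant matrix times a gradient. Their theorem, in both its polyhedral and orthant versions, then reduces to the equality of mixed partial derivatives. As complements, we remove their regularity hypothesis for integrable densities and nondegenerate noise, prove a converse, and show that invariance can fail if the size of the density is unrestricted.

## 1. The theorem and previous work

Let $U\in C^2(\mathbb R)$, $\mu\in\mathbb R^d$ and $b\in\mathbb R^k$. Let $n_1,\dots,n_k$ be unit vectors spanning $\mathbb R^d$, and let $q_1,\dots,q_k$ satisfy $q_r\cdot n_r=0$. Write $N$ and $Q=(q_{rs})$ for the matrices with rows $n_r$ and $q_r$. Generalised reflected Brownian motion (GRBM) with covariance $A=\sigma\sigma^T$ has generator
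$$
L=\tfrac12\operatorname{div}(A\nabla)+\Omega\cdot\nabla,
\qquad
\Omega(x)=\sum_{r=1}^k U'(n_r\cdot x-b_r)(n_r+q_r)-\mu .
$$
Its formal adjoint is $L^*\rho=\operatorname{div}(\tfrac12A\nabla\rho-\Omega\rho)$.

There are two settings, each with a skew-symmetry condition and a matrix $M$.

**(P) Polyhedron.** Here $A=I$, and the condition is
$$n_s\cdot q_r+q_s\cdot n_r=0\qquad\text{for all }r,s.$$
Put $M=I-\bar N^{-1}\bar Q$, where $\bar N$ is an invertible $d\times d$ submatrix of $N$ and $\bar Q$ is the corresponding submatrix of $Q$.

**(O) Orthant.** Here $k=d$, $N=I$, $b=0$, and $A$ is positive semidefinite with unit diagonal. The condition is
$$q_{rs}+q_{sr}=2a_{rs}\qquad\text{for }r\ne s.$$
Put $M=2A-I-Q$.

The main theorem of O'Connell and Ortmann [1, Theorems 3.2 and 3.4] is the following. We state it with singular $A$ allowed. All references to [1] are to the arXiv version.

**Theorem 1.** *In either setting, assume skew-symmetry. Let $M\gamma=\mu$, and put*
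$$
W(x)=\sum_{r=1}^kU(n_r\cdot x-b_r)-\gamma\cdot x,\qquad p=e^{2W}.
$$
*Then $L^*p=0$. If $A$ is positive definite, then $M$ is invertible, so $\gamma=M^{-1}\mu$ exists for every $\mu$.*

**The known proof.** The proof in [1] treats the two settings separately. In each, it expands $L^*p/p$ as a quadratic polynomial in the values of $U'$ and cancels the quadratic, linear and constant parts. The polyhedral case also uses a lemma on bases and two facts from Harrison and Williams [2]: that $M$ is independent of $\bar N$, and that $|\gamma|^2=\gamma\cdot\mu$. Lépingle [3] adapts the computation to a logarithmic potential in the plane, and Tang [4] quotes the result. I know of no shorter proof in the literature.

**What is new.** The proof below handles both settings with one identity. It never expands $L^*p$ and needs none of those auxiliary results.

Its two ingredients have precedents. The matrix $\bar N^{-1}\bar Q$ and its role in skew-symmetric reflection come from [2]. Adding an antisymmetric matrix times the gradient to a Langevin drift is a standard device in sampling [5, 6], and [7] pairs it with hard reflection in the directions $(I+J)n$, with $J$ antisymmetric. The simplification comes from recognising that every skew-symmetric GRBM is such a Langevin diffusion.

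## 2. Proof of Theorem 1

Skew-symmetry gives
$$
Mn_r=n_r+q_r\quad(1\le r\le k),\qquad M+M^T=2A. \tag{1}
$$

- In (P), let $s$ run over the rows of $\bar N$. The condition reads $\bar Nq_r+\bar Qn_r=0$, that is, $q_r=(M-I)n_r$, for every $r$. Substituting this back gives $n_s\cdot(M+M^T-2I)n_r=0$ for all $r,s$. The normals span $\mathbb R^d$, so (1) follows.
- In (O), the condition reads $Q+Q^T=2A-2I$, since both sides have zero diagonal. Thus $M=I+Q^T$, and (1) follows.

The first identity in (1) and $M\gamma=\mu$ give $\Omega=M\nabla W$. Hence $\Omega p=\frac12M\nabla p$, and
$$
L^*p=\tfrac12\operatorname{div}\big((A-M)\nabla p\big)
=\tfrac12\sum_{i,j}(A-M)_{ij}\,\partial_i\partial_jp=0,
$$
because $A-M$ is antisymmetric by the second identity.

Finally, $x\cdot Mx=x\cdot Ax$, so $M$ is invertible when $A$ is positive definite. ∎

This is the whole proof. The two facts imported in [1] are now by-products. In (P), the first identity in (1) determines $M$ without reference to $\bar N$, and $\gamma\cdot\mu=\gamma\cdot M\gamma=|\gamma|^2$.

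## 3. Invariant measures: statements

Since $\Omega$ is $C^1$, the equation
$$dX=\Omega(X)\,dt+\sigma\,d\beta,$$
with $\beta$ a standard Brownian motion, has a unique solution up to an explosion time $\zeta$. Put $P_tf(x)=\mathbb E_x[f(X_t);\,t<\zeta]$. A measure $\nu$ is *invariant* if $\nu P_t=\nu$ for all $t$. We call $X$ *non-explosive* if $\zeta=\infty$ almost surely from every starting point.

In [1], $U$ is called *regular* if two conditions hold:

- **(R1)** $X$ is non-explosive.
- **(R2)** Every smooth integrable $\rho\ge0$ with $L^*\rho=0$ is an invariant density.

The invariance of $p\,dx$ is deduced there from Theorem 1 by assuming regularity, so Section 2 already replaces that proof. Regularity is checked in [1, Proposition 4.5] under three conditions on $U$, using a Lyapunov function and the Echeverría criterion from Ethier and Kurtz.

The rest of this paper is not needed for Theorem 1. We first prove invariance directly, so that no work is left inside the word "regular".

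**Theorem 2.** *Under the hypotheses of Theorem 1, $p\,dx$ is invariant in each of the following cases.*

*(a) $X$ is non-explosive and $\int p<\infty$. Here $A$ may be singular.*

*(b) $A$ is positive definite and $\int e^{-c|x|}p(x)\,dx<\infty$ for some $c>0$. In this case $X$ is automatically non-explosive.*

Part (a) gives Corollary 4.13 of [1], and Corollary 4.7 for integrable $p$.

Part (b) covers every integrable $p$ when $A$ is positive definite, and so gives Corollary 4.10. It also covers every $U$ with $U(s)\le C(1+|s|)$, whether or not $p$ is integrable. That bound follows from condition (ii) of [1, Proposition 4.5] alone.

The abstract of [1] says that product form holds "essentially only if" the data are skew-symmetric, but the arXiv version proves no converse. Here is a precise one.

**Theorem 3.** *Do not assume skew-symmetry.*

*(a) Let $k=d$, in either setting, and let $U\in C^2$ be arbitrary. If $X$ has an invariant probability measure under which the variables $n_r\cdot x$ are independent, then skew-symmetry holds.*

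*(b) In (P), let $k$ be arbitrary and the pairs $(n_r,b_r)$ distinct. If for every smooth $U$ there is a vector $\gamma$ with $L^*e^{2W}=0$, then skew-symmetry holds.*

Finally, Corollary 4.7 of [1] is printed without the hypothesis $\int p<\infty$, although its deduction from (R2) needs it. Some restriction of this kind is necessary.

**Proposition 4.** *In each setting there are skew-symmetric data with $k=d=3$ and a smooth regular $U$ for which $p\,dx$ is not invariant.*

The methods used for Theorem 2 are classical. Transporting a density by the inverse flow is as in Kunita [8]. For duality and invariance of general elliptic diffusions, see [9]. The cutoff argument goes back to Gaffney, and [10] has much more general non-explosion criteria. We use none of these results.

Besides ordinary differential equations and the Itô and Girsanov formulas, we use one textbook fact [11, Theorem 6.14]. If $A$ is positive definite and $\lambda>0$, then on any ball the equation $Lu=\lambda u$ with boundary value $1$ has a solution that is $C^2$ up to the boundary.

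## 4. Proof of Theorem 2

Let $\hat X$ be the diffusion with covariance $A$ and drift $M^T\nabla W$, and let $\hat P_t$ be its semigroup, killed at explosion.

**Lemma 5.** *Let $f,g\ge0$ be measurable.*

*(i) If $\rho\ge0$ is $C^2$ and $L^*\rho=0$, then $\int(P_tf)\rho\le\int f\rho$.*

*(ii) $\int g\,(P_tf)\,p=\int f\,(\hat P_tg)\,p$.*

*Proof.* Fix $t$. The process $\tilde\beta_s=\beta_{t-s}-\beta_t$ is a Brownian motion on $[0,t]$. A path solves the equation for $X$ on $[0,t]$ exactly when its time reversal solves
$$Y_s=y+\sigma\tilde\beta_s-\int_0^s\Omega(Y_u)\,du,\qquad y=X_t.$$

Fix the Brownian path and subtract the noise. Both equations become ordinary differential equations that are $C^1$ in space. So $x\mapsto X_t(x)$ and $y\mapsto Y_t(y)$ are mutually inverse $C^1$ maps between the open sets on which they are defined. By Liouville's formula, the Jacobian of $y\mapsto Y_s(y)$ is
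$$J_s=\exp\Big(-\int_0^s\operatorname{div}\Omega(Y_u)\,du\Big).$$

Put $Z_s=\rho(Y_s)J_s$ and $\tau_n=\inf\{s\le t:|Y_s|\ge n\}$, with $\inf\emptyset=\infty$. Change variables by $x=Y_t(y)$ and take expectations:
$$
\int g\,(P_tf)\,\rho\,dx=\int f(y)\lim_{n\to\infty}\mathbb E\big[g(Y_t)Z_t;\ \tau_n>t\big]\,dy. \tag{2}
$$
For fixed $y$, Itô's formula in the filtration of $\tilde\beta$ gives
$$dZ=J\,(L^*\rho)(Y)\,ds+J\,\nabla\rho(Y)\cdot\sigma\,d\tilde\beta .$$
The drift vanishes, so $Z_{s\wedge\tau_n}$ is a nonnegative martingale with mean $\rho(y)$. Taking $g=1$ in (2) proves (i).

By Theorem 1 we may take $\rho=p$. Then $dZ=2Z\,\nabla W(Y)\cdot\sigma\,d\tilde\beta$. Weight the probability measure by $Z_{t\wedge\tau_n}/p(y)$. By Girsanov's theorem, the drift of $Y$ up to $\tau_n$ becomes
$$(2A-M)\nabla W=M^T\nabla W.$$
The limit in (2) is therefore $p(y)\hat P_tg(y)$, which proves (ii). ∎

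**Proof of (a).** Suppose $X$ is non-explosive and $\rho$ is as in (i) and integrable. Then $(\rho\,dx)P_t\le\rho\,dx$, and the two measures have the same finite mass. Hence they are equal. Take $\rho=p$. ∎

This also shows that (R1) implies (R2).

**Proof of (b).** By (1),
$$2p\,Lu=\operatorname{div}(pM^T\nabla u).$$
Let $u_n$ solve $Lu_n=\lambda u_n$ in $\{|x|<n\}$ with boundary value $1$. By Itô's formula, $u_n(x)=\mathbb E_xe^{-\lambda T_n}$, where $T_n$ is the exit time from this ball. Thus $u_n\downarrow u$, where $u(x)=\mathbb E_xe^{-\lambda\zeta}$.

Let $\phi$ be Lipschitz with compact support in the ball. Integrating by parts and completing the square gives
$$
2\lambda\int\phi^2u_n^2p
=-\int\big(\phi^2\,\nabla u_n\cdot A\nabla u_n+2\phi u_n\,\nabla u_n\cdot M\nabla\phi\big)p
\le\kappa\int|\nabla\phi|^2u_n^2p,
$$
where $\kappa=\|A^{-1/2}M\|^2$. Take $\phi=(e^{-c|x|/2}-\varepsilon)_+$, let $n\to\infty$, and then let $\varepsilon\to0$:
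$$
2\lambda\int e^{-c|x|}u^2p\le\frac{\kappa c^2}{4}\int e^{-c|x|}u^2p<\infty .
$$
For $\lambda>\kappa c^2/8$ this forces $u=0$ almost everywhere. So $X$ does not explode from almost every starting point.

Now let $x$ be arbitrary and $t>0$. The law of $X_t$ on $\{t<\zeta\}$ is absolutely continuous, by Girsanov's theorem up to each $T_n$. The Markov property then gives $\mathbb P_x(t<\zeta<\infty)=0$. Letting $t\downarrow0$ shows that $X$ is non-explosive.

The same argument with $M^T$ in place of $M$ gives $\hat P_t1=1$. Invariance now follows from Lemma 5(ii) with $g=1$. ∎

## 5. Proof of Theorem 3

When $k=d$, the coordinates $y=Nx-b$ turn (P) into (O). The new covariance has entries $n_r\cdot n_s$, and the $r$-th reflection vector has components $n_s\cdot(n_r+q_r)$. So the two skew-symmetry conditions correspond. Every instance of (O) with $A$ positive definite arises in this way, by taking $N=A^{1/2}$.

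**(a)** It suffices to treat (O). Put $R=I+Q^T$, so that
$$L=\tfrac12\sum_{l,m}a_{lm}\partial_l\partial_m+\sum_{l,m}R_{lm}U'(x_m)\partial_l-\sum_l\mu_l\partial_l .$$
Let $\nu=\bigotimes_l\nu_l$ be an invariant probability measure. Dynkin's formula gives $\nu(LF)=0$ for $F\in C_c^\infty(\mathbb R^d)$.

The functionals $\nu_l(f)$, $\nu_l(f')$, $\nu_l(f'')$ on $C_c^\infty(\mathbb R)$ are linearly independent. Otherwise a nonzero polynomial times the characteristic function of $\nu_l$ would vanish identically, which is impossible near the origin. So we can choose $\phi_l,\psi_l\in C_c^\infty(\mathbb R)$ on which these functionals take the values $(1,0,0)$ and $(0,0,1)$ respectively.

First take $F=\psi_i(x_i)\prod_{l\ne i}\phi_l(x_l)$. Since $\nu_i(\psi_i)=\nu_i(\psi_i')=\nu_l(\phi_l')=0$, only the terms $\frac12\partial_i^2$ and $U'(x_i)\partial_i$ contribute to $\nu(LF)$. Hence
$$\nu_i(U'\psi_i')=-\tfrac12 .$$

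Next take $F=\psi_i'(x_i)\psi_j'(x_j)\prod_{l\ne i,j}\phi_l(x_l)$ with $i\ne j$. The first two factors have mean zero, so only terms involving both $i$ and $j$ contribute:
$$
0=a_{ij}+R_{ij}\,\nu_j(U'\psi_j')+R_{ji}\,\nu_i(U'\psi_i')=a_{ij}-\tfrac12(q_{ij}+q_{ji}).
$$
This is skew-symmetry.

**(b)** Write $u_r=U'(n_r\cdot x-b_r)$. The field $\Omega-\nabla W=\sum_ru_rq_r+\gamma-\mu$ is divergence-free, because $q_r\cdot n_r=0$. So $L^*e^{2W}=0$ says that
$$
\Big(\sum_ru_rq_r+\gamma-\mu\Big)\cdot\Big(\sum_su_sn_s-\gamma\Big)=0\qquad\text{for all }x.
$$
Choose $3^k$ generic points $x$, so that all $k3^k$ numbers $n_r\cdot x-b_r$ are distinct. Then choose a smooth $U$ such that $(u_1,\dots,u_k)$ runs through $\{0,1,2\}^k$ at these points. A polynomial of degree at most two that vanishes on this grid is zero. In particular $\sum_{r,s}u_ru_s\,q_r\cdot n_s$ vanishes identically, which is skew-symmetry. ∎

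## 6. Proof of Proposition 4

By the change of coordinates in Section 5, one example in (O) with $A$ positive definite suffices. Take $\mu=0$ and
$$
M=\begin{pmatrix}1&\frac12&-2\\ \frac12&1&-2\\ 2&2&1\end{pmatrix},
\qquad A=\tfrac12(M+M^T),\qquad Q=M^T-I .
$$
Let $E_C$ be the set of points within distance $C$ of $\{4^n:n\ge1\}$. The measure of $E_C\cap[0,z]$ is $O(\log z)$ as $z\to\infty$. Choose a smooth $U$ with $0\le U'(s)\le e^s$ such that

- $U'=0$ on $(-\infty,0]$ and on each interval $[4^n,4^n+1]$, $n\ge1$;
- $U'(s)=e^s$ for $s\in[1,\infty)\setminus E_2$.

We show that $X$ is non-explosive, so that $U$ is regular by Section 4. We then show that $\hat P_11<1$ on an open set. By Lemma 5(ii) with $g=1$, the measure $p\,dx$ is then not invariant. Write $B_t=x+\sigma\beta_t$.

**$X$ does not explode.** We have $X=B+M\xi$, where each $\xi_j(t)=\int_0^tU'(X_j)\,ds$ is nondecreasing. Suppose $\zeta<\infty$ on some path, and choose $C$ with $|B|\le C$ on $[0,\zeta]$. Put $S=\xi_1+\xi_2$ and $z=2S+\xi_3$. Then $z\uparrow\infty$ as $t\uparrow\zeta$, and
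$$
|X_3-z|\le C,\qquad \max(X_1,X_2)\le C+5S-2z\le C+z/2 .
$$

When $z$ is large and outside $E_{C+2}$, we have $\dot z\ge e^{z-C}$ and $\dot S\le2e^{C+z/2}$, so $\dot S\le\dot z/5$. At all times $\dot S\le\dot z/2$. Integrating gives $S\le z/5+O(\log z)$.

Hence $X_1,X_2\to-\infty$, and $S$ is constant near $\zeta$. For large $n$, the whole vector $\xi$ is therefore constant while $X_3$ crosses $[4^n,4^n+1]$. So $B_3$ increases by $1$ on infinitely many disjoint subintervals of $[0,\zeta]$. This contradicts uniform continuity.

**$\hat X$ explodes.** Now $\hat X=B+M^T\xi$, with $\xi_j(t)=\int_0^tU'(\hat X_j)\,ds$. Fix a large $H$. Consider the event that $B$ stays within distance $1$ of $(H,H/2,-2)$ during $[0,1]$. It has positive probability for an open set of starting points. Suppose that it occurs and that $\hat X$ exists on $[0,1]$.

Since $\hat X_3\le-1+\xi_3$, we have $\xi_3\equiv0$. Put $w=H+\xi_1+\xi_2/2$. Then
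$$|\hat X_1-w|\le1,\qquad |\hat X_2-w/2-3\xi_2/4|\le1 .$$
As long as $\xi_2\le w/5$, we have $w/2-1\le\hat X_2\le2w/3$, and there are two cases.

- If $w\notin E_3$, then $\dot w\ge e^{w-1}$ and $\dot\xi_2\le e^{2w/3}\le\dot w/10$.
- If $w\in E_3$, then $\hat X_2\notin E_2$, so $\dot w\ge\dot\xi_2/2\ge\frac12e^{w/2-1}$.

Integrating gives
$$\xi_2\le w/10+2\,|E_3\cap[0,w]|<w/5,$$
because $w\ge H$ is large. By continuity, $\xi_2<w/5$ throughout $[0,1]$.

Thus $\dot w\ge\frac12e^{w/2-1}$ throughout $[0,1]$. This forces $w$ to blow up by time $4e^{1-H/2}<1$, a contradiction. So $\hat X$ explodes by time $1$ on this event. ∎
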